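\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Bor}{\mathrm{Bor}}
\numberwithin{equation}{section}

\begin{document}

\title[Borromean satellites and finite type invariants]{Borromean satellites and the completeness problem for finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite type invariant, Kontsevich integral, Borromean rings, Jacobi diagram, non-invertible knot}

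\begin{abstract}
We study, in all degrees, the Kontsevich integral of the knot obtained by tying two knots into the Borromean rings.
We show that this operation raises a lower bound for the ratio of loops to beads by a fixed amount.
By iteration we obtain, for every $\epsilon>0$, non-invertible prime knots whose wheeled Kontsevich integral involves only those connected $g$-loop diagrams whose legs lie on at most $\epsilon g$ edges.
Hence rational finite type invariants fail to separate knots if the odd Vassiliev conjecture holds for such diagrams for a single $\epsilon$.
We also prove that the completeness problem does not change when the Kontsevich integral is reduced modulo any family of diagrams that is nilpotent in a linear stable range.
The completeness problem itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
A family of invariants of embeddings is \emph{complete} if it separates all isotopy classes.
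Sakai \cite{Sakai} proved that the Haefliger invariant of long embeddings $\R^{4k-1}\hookrightarrow\R^{6k}$ has order $2$ in a sense modeled on Birman and Lin \cite{BirmanLin}.
Finite type invariants are therefore complete in those dimensions, where every knot is a multiple of one built from the Borromean rings \cite{Haefliger}.
For classical knots, completeness is the central open problem of the theory.
Over $\Q$ it asks whether the Kontsevich integral is injective \cite{Kontsevich,BarNatan}.

The natural candidate for a counterexample is a non-invertible knot together with its reverse.
The \emph{odd Vassiliev conjecture} states that every Jacobi diagram with an odd number of legs is zero.
It implies that the Kontsevich integral never detects orientation, and then, by Kuperberg \cite{Kuperberg96}, that it does not even separate unoriented prime knots.
The conjecture has been proved for three loops by Moskovich and Ohtsuki \cite{MO}, for four loops by Kuperberg \cite{Kuperberg26}, for one leg by Vogel \cite{Vogel}, and through degree $12$ by Kneissler \cite{Kneissler}.

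In this paper we use the Borromean rings to show that much less than this conjecture is needed.
Any finite number of loop orders can be removed from the Kontsevich integral by choosing the knot suitably \cite{GR}, but that says nothing about the remaining ones.
Our construction controls all loop orders at once.
The legs of a $g$-loop diagram can always be moved onto $g$ of its edges.
For every $\epsilon>0$ we construct non-invertible prime knots for which $\epsilon g$ edges suffice, for every $g$ and every number of legs (Theorem~\ref{thm:thin}).
This follows from an estimate for one Borromean satellite operation (Theorem~\ref{thm:main1}).
The same estimate gives a localization theorem (Theorem~\ref{thm:main2}).
In the completeness problem one may discard any family of diagrams whose $k$-fold insertions vanish in connected diagrams with $m$ legs and at least $C(m+1)$ loops, where $k$ and $C$ are arbitrary constants.

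The estimate comes from two properties of the Borromean rings.
The linking numbers vanish, which forces new loops.
Each component also bounds two disks, each of which meets only one of the other components, in two points.
Choosing between the disks term by term shows that no new beads are needed.
For $\mathfrak{sl}_2$ the phenomenon can be read off from a formula of Habiro \cite{Habiro}, which is the closest earlier result known to us and suggested our construction.
The use of beads and of the long Hopf link is due to Kricker and Garoufalidis \cite{Kricker,GK}, and the use of satellites to exploit undetected symmetries is due to Kuperberg \cite{Kuperberg96}.

We stress what is not proved.
The three theorems are unconditional, but we have not established the vanishing hypothesis of Corollary~\ref{cor:thin} or of Corollary~\ref{cor:odd}.
So we obtain a reduction of the completeness problem, and not a counterexample.

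We state the results in \S\ref{s:results} and describe the case of $\mathfrak{sl}_2$ in \S\ref{s:example}.
The facts that we need on the Kontsevich integral are collected in \S\ref{s:review}.
Theorems~\ref{thm:main1} and \ref{thm:thin} are proved in \S\ref{s:proof1}, and Theorem~\ref{thm:main2} in \S\ref{s:proof2}.

\section{Notations and results}\label{s:results}
All vector spaces are over $\Q$.
Knots lie in $S^3$, are oriented, and have framing zero.
We write $K^r$ for the reverse of $K$, and say that $K$ and $K'$ are \emph{distinct as unoriented knots} if $K'$ is isotopic to neither $K$ nor $K^r$.

A \emph{Jacobi diagram} is a uni-trivalent graph with a cyclic order at each trivalent vertex, taken modulo the AS and IHX relations.
Its univalent vertices are the \emph{legs}, and components without legs are allowed.
A diagram with $v$ trivalent vertices and $\ell$ legs has \emph{degree} $(v+\ell)/2$ and \emph{Euler degree} $e=(v-\ell)/2$.
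If it is connected, it has $g=e+1$ loops.
A \emph{strut} is a component consisting of a single edge.

Let $\calB$ be the degree completion of the space of Jacobi diagrams with unlabeled legs, with disjoint union as product.
Let $\calP_{g,\ell}\subset\calB$ be spanned by the connected diagrams with $g$ loops and $\ell$ legs.
Denote by $z(K)\in\calA(\uparrow)$ the Kontsevich integral of the long knot corresponding to $K$.
Let $\chi,\Upsilon\colon\calB\to\calA(\uparrow)$ be the symmetrization and wheeling isomorphisms (see \S\ref{s:review}).
We put
\[
 q(K):=\log\chi^{-1}z(K),\qquad P(K):=\Upsilon^{-1}z(K),
\]
and denote by $p(K)$ the connected part of $P(K)$.
Each of $q(K)$ and $p(K)$ carries the same information as all rational finite type invariants together (Lemma~\ref{lem:p}).

\begin{definition}\label{def:dense}
A \emph{beaded diagram} $D$ is a Jacobi diagram without legs, with finitely many points on its edges, called \emph{beads}, and an orientation of the edge at each bead.
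Circles with at least one bead are allowed as components.
Let $n(D)$ be the number of beads and $e(D)$ half the number of vertices.
The \emph{hair expansion} $H(D)\in\calB$ is obtained by replacing each bead with
\[
 e^x-1=\sum_{m\ge1}\frac1{m!}\,(m\text{ consecutive legs}),
\]
where the legs are attached to the oriented edge as they would be to an oriented strand.
For $s\ge0$, an element of $\calB$ is \emph{$s$-dense} if it is a possibly infinite linear combination of $H(D)$'s with
\[
 e(D)\ge s\,n(D).
\]
A knot $K$ is $s$-dense if $P(K)$ is.
\end{definition}

Every term of $H(D)$ has Euler degree $e(D)$ and at least $n(D)$ legs, so these infinite combinations converge.
By AS, reversing a bead replaces $e^x-1$ with $e^{-x}-1$.

Let $\Bor=C_x\cup C_y\cup C_z$ be the oriented Borromean rings.
The components $C_y$ and $C_z$ bound disjoint disks.
We denote by $B(K_1,K_2)$ the knot obtained from $C_x$ by tying the strands through these disks into zero-framed parallels of $K_1$ and $K_2$, respectively.

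\begin{theorem}\label{thm:main1}
Every knot is $0$-dense.
If $K_1$ and $K_2$ are $s$-dense, then $B(K_1,K_2)$ is $(s+\frac12)$-dense.
\end{theorem}

We call a connected $g$-loop diagram \emph{$\epsilon$-thin} if it is obtained from a trivalent graph by attaching legs to at most $\epsilon g$ of its edges.
There is no bound on the number of legs.

\begin{theorem}\label{thm:thin}
For every $\epsilon>0$ there are infinitely many non-invertible prime knots $K$ such that $p(K)$ is a linear combination of $\epsilon$-thin diagrams.
In particular, the weight systems that vanish on $\epsilon$-thin diagrams, applied to $p$, do not detect the unknot.
\end{theorem}

\begin{corollary}\label{cor:thin}
Suppose that, for some $\epsilon>0$, all $\epsilon$-thin diagrams with an odd number of legs vanish.
Then some non-invertible knot has the same rational finite type invariants as its reverse.
Moreover, two prime knots that are distinct as unoriented knots have the same rational finite type invariants.
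\end{corollary}

\begin{remark}
The legs on a fixed $g$-loop graph $\Gamma$ form a polynomial in $H^1(\Gamma;\Q)\cong\Q^g$ (see \cite{MO,Kuperberg26}).
Thus the hypothesis of Corollary~\ref{cor:thin} for $\epsilon=1$ is the full odd Vassiliev conjecture.
For small $\epsilon$ it concerns only monomials in at most $\epsilon g$ edges.
\end{remark}

Our last theorem concerns diagrams with many loops and few legs.
Let $\calF_g(m)$ be the space of connected Jacobi diagrams with $g$ loops and $m$ labeled legs.

\begin{definition}\label{def:unstable}
Let $\calR$ be a family of subspaces $\calR_{g,\ell}\subset\calP_{g,\ell}$, where $g,\ell\ge1$.
Take elements $r_1,\dotsc,r_k$ of these subspaces, and a diagram some of whose legs have auxiliary colors $1,\dotsc,k$.
Sum over all ways of gluing, for each $i$, the legs of $r_i$ bijectively to the legs of color $i$.
We call the result a \emph{$k$-marked diagram}, and the $r_i$ its \emph{marks}.

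The family $\calR$ is \emph{unstable} if there exist $k$ and $C\ge1$ such that every connected $k$-marked diagram in $\calF_g(m)$ vanishes whenever $g\ge C(m+1)$.
\end{definition}

Since the marks are connected, the terms of a marked diagram are either all connected or all disconnected.

\begin{theorem}\label{thm:main2}
Let $\calR$ be unstable.
Suppose that two distinct knots $J,J'$ satisfy
\[
 q(J)-q(J')\in\prod_{g,\ell}\calR_{g,\ell}.
\]
Then there are two prime knots, distinct as unoriented knots, with the same rational finite type invariants.
Consequently, the Kontsevich integral is complete if and only if $q$ modulo $\calR$ is complete.
\end{theorem}

We may take $J$ non-invertible and $J'=J^r$.
Then $q(J)-q(J')$ consists of diagrams with an odd number of legs, and we obtain the following.

\begin{corollary}\label{cor:odd}
If the family of diagrams with an odd number of legs is unstable, then rational finite type invariants are not complete.
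\end{corollary}

\begin{remark}
The weight systems of simple Lie algebras annihilate odd diagrams (see \cite{Kuperberg96}), and hence all diagrams with an odd mark.
Vogel \cite{Vogel} showed that these weight systems have a non-zero common kernel.
By Corollary~\ref{cor:odd}, completeness would require much more.
For all $k$ and $C$, this kernel would have to contain a non-zero connected diagram with $k$ odd marks and $g\ge C(m+1)$.
\end{remark}

\section{Example}\label{s:example}
We illustrate Theorem~\ref{thm:main1} with the colored Jones polynomial.
This section is not used in the proofs.

Put $\{m\}=v^m-v^{-m}$ and $\{i\}!=\{1\}\dotsm\{i\}$.
By Habiro \cite{Habiro}, the normalized invariant of $K$ in the $N$-dimensional representation is
\[
 \sum_{n\ge0}a_n(K)\sigma_n,\qquad\sigma_n=\prod_{j=1}^n\{N+j\}\{N-j\},\qquad a_n(K)\in\Z[v^{\pm1}].
\]
Let $V$ be the $2$-dimensional representation, and put
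\[
 S_n=\prod_{j=1}^n\bigl(V^2-(v^j+v^{-j})^2\bigr),\qquad
 R_i=\prod_{j=0}^{i-1}(V-v^{2j+1}-v^{-2j-1}).
\]
A meridian colored by $S_n$ acts by $\sigma_n$.
So tying strands into $K$ has the same effect as encircling them with the color
\[
 \sum_na_n(K)S_n=\sum_ib_i(K)R_i.
\]
The polynomial $S_n$ has degree $2n$ and is divisible by $R_{\lceil n/2\rceil}$.
Hence $b_i(K)$ is a $\Z[v^{\pm1}]$-linear combination of the $a_n(K)$ with $i/2\le n\le2i$.

Habiro's formula for the Borromean rings \cite[\S14]{Habiro} says that the colors $R_i$ and $R_j$ on $C_y$ and $C_z$ act on the remaining component by $\delta_{ij}(-1)^i(\{i\}!)^2\sigma_i$.
Therefore
\[
 a_i(B(K_1,K_2))=(-1)^i(\{i\}!)^2\,b_i(K_1)\,b_i(K_2).
\]
Suppose that $a_n(K_1)$ and $a_n(K_2)$ vanish at $v=1$ to order at least $sn$ for all $n$.
Then $a_i(B(K_1,K_2))$ vanishes to order at least $2i+si/2+si/2=(s+2)i$.
The loss of a factor $2$ in the index is compensated by the presence of two companions.
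The same balance appears in Proposition~\ref{prop:key}.

\section{A review of the Kontsevich integral}\label{s:review}
\subsection{Known results}
For an oriented $1$-manifold $X$, let $\calA(X)$ be the completed space of Jacobi diagrams on $X$, with components disjoint from $X$ allowed.
The map $\chi_y$ averages over all ways of attaching the legs of color $y$ to a strand or circle $y$.
We use the framed Kontsevich integral $Z$ defined by an even associator.

\begin{enumerate}[(Z1)]
\item
$Z$ is compatible with composition of parenthesized tangles, with taking parallels, and with reversal of components \cite{LM96,LM97}.
The last two operations correspond to the comultiplication and the antipode on a strand.
Closing a tangle with one long strand multiplies its invariant by $\nu=Z(\text{unknot})$ on that strand.
\item
The map $\chi\colon\calB\to\calA(\uparrow)$ is a linear isomorphism, and so is the closure map $\calA(\uparrow\sqcup X)\to\calA(S^1\sqcup X)$ when $X$ is a union of circles.
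The invariant of a link or a long knot is the symmetrization of the exponential of a series of connected diagrams.
The strut coefficients of this series are given by the linking matrix \cite{BarNatan,BGRT}.
\item
Let $\Omega\in\calB$ be the wheels element.
It is the exponential of a series of wheels with an even number of legs, and $\nu=\chi(\Omega)$.
Let $\partial_\Omega$ glue all the legs of $\Omega$ to some of the legs of a diagram.
This operator preserves degree and has inverse $\partial_{\Omega^{-1}}$.
The map $\Upsilon=\chi\circ\partial_\Omega$ is an isomorphism of algebras \cite{BLT}.
\item
The positive long Hopf link with long strand $u$ and circle $y$ has the invariant
\[
 \calH(u,y)=\chi_u\chi_y\bigl(\Omega(y)\,e^{uy}\bigr),
\]
where $uy$ denotes the strut with colors $u$ and $y$ \cite{BLT}.
\end{enumerate}

We need a second form of (Z4).
The closed Hopf link is symmetric, so $\nu_u\calH(u,x)=\nu_x\calH(x,u)$ after closing both strands.
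Gluing $\Omega$ to the $x$-legs of $e^{ux}$ gives $\Omega(u)e^{ux}$.
Hence, by (Z2),
\begin{equation}\label{eq:Hopf}
 \calH(u,x)=\nu_u^{-1}\,\nu_x\,\Upsilon_x\chi_u(e^{ux}).
\end{equation}

Call an element of $\calB$ \emph{strutless} if none of its terms has a strut.
All other trees vanish in $\calB$ by AS, so a strutless element has $e\ge0$.
By (Z2) and (Z3), $P(K)$ is strutless.

\begin{lemma}\label{lem:p}
We have $P(K\sharp K')=P(K)P(K')$ and $p(K\sharp K')=p(K)+p(K')$.
Reversing $K$ multiplies the $\ell$-leg parts of $q(K)$ and $p(K)$ by $(-1)^\ell$.
Moreover, $p(K)=p(K')$ if and only if $z(K)=z(K')$.
\end{lemma}

\begin{proof}
The first statement follows from (Z3) and the multiplicativity of $z$.
Under $\chi$ the antipode is multiplication by $(-1)^\ell$, and $\partial_\Omega$ preserves the parity of $\ell$.
This proves the second statement.

Suppose that $z(K)\ne z(K')$, and let $r$ be the part of lowest degree of $q(K)-q(K')$.
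The part of lowest degree of $P(K)-P(K')$ is $\partial_{\Omega^{-1}}r$.
It is non-zero and connected, so $p(K)\ne p(K')$.
The converse is clear.
\end{proof}

\subsection{The satellite formula}
Let $Q\in\calB$ be strutless, and let $w$ be a series of diagrams with some legs of color $y$.
We write $\langle Q,w\rangle_y$ for the sum over all bijective gluings of the legs of $Q$ to the $y$-legs of $w$.
This pairing is well defined and continuous, since $Q$ has no struts.
It annihilates the link relations in the color $y$, which span the kernel of symmetrization onto a circle \cite{BGRT,BLT}.
So we can also use it for diagrams with a circle $y$, by putting $\langle Q,\chi_yw\rangle_y:=\langle Q,w\rangle_y$.

The following formula is known; see \cite{MM} for general splices.

\begin{lemma}\label{lem:satellite}
Let $L\cup C_y$ be a framed link in which $C_y$ is a zero-framed unknot.
Let $L'$ be obtained by tying the strands of $L$ through a disk bounded by $C_y$ into $K$.
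Then $Z(L')=\langle P(K),Z(L\cup C_y)\rangle_y$.
\end{lemma}

\begin{proof}
By (Z4), $\langle P(K),\calH(u,y)\rangle_y=\chi(\partial_\Omega P(K))=z(K)$.
Take suitably oriented parallels of the strand $u$, and compose with the rest of the link using (Z1).
\end{proof}

For strutless $Q_1,Q_2\in\calB$ we define
\[
 \beta(Q_1,Q_2):=\Upsilon^{-1}\bigl(\nu^{-1}\langle Q_1(y)Q_2(z),Z(\Bor)\rangle_{y,z}\bigr).
\]
This is bilinear and continuous.
Two applications of Lemma~\ref{lem:satellite} give
\begin{equation}\label{eq:beta}
 P(B(K_1,K_2))=\beta(P(K_1),P(K_2)).
\end{equation}
By (Z2) we can write $Z(\Bor)=\chi_x\chi_y\chi_z(G)$, where $G$ has no struts.
Put $c=\Upsilon^{-1}(\nu)^{-1}=(\partial_{\Omega^{-1}}\Omega)^{-1}$, which is strutless.
Then (Z3) gives
\begin{equation}\label{eq:betaG}
 \beta(Q_1,Q_2)=c\cdot\partial_{\Omega^{-1}}\langle Q_1(y)Q_2(z),G\rangle_{y,z}.
\end{equation}

\section{Proofs of Theorems~\ref{thm:main1} and \ref{thm:thin}}\label{s:proof1}
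For use in \S\ref{s:proof2}, we allow beaded diagrams to be marked as in Definition~\ref{def:unstable}.
The beads must lie outside the marks, and $e(D)$ counts also the vertices inside the marks.
Ordinary beaded diagrams are $0$-marked.

\begin{lemma}\label{lem:zero}
Consider a convergent sum in $\calB$ of $k$-marked diagrams, in which every leg is attached to a trivalent vertex outside the marks.
It is a linear combination of hair expansions of $k$-marked beaded diagrams.
\end{lemma}

\begin{proof}
A diagram with two legs at the same vertex vanishes by AS.
In any other diagram, replace each leg and its vertex by a suitably oriented bead.
This gives a $k$-marked beaded diagram $D$.
The expansion $H(D)$ is the given diagram plus diagrams of the same kind and of higher degree.
Induction on the degree proves the claim.
\end{proof}

We first count loops.

\begin{lemma}\label{lem:loops}
For $i=1,2$, let $Q_i$ be a strutless diagram of Euler degree $e_i$ with $\ell_i$ legs.
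Then $\beta(Q_1,Q_2)$ vanishes in Euler degrees below $e_1+e_2+(\ell_1+\ell_2)/2$.
\end{lemma}

\begin{proof}
We use \eqref{eq:betaG}.
Gluing two legs raises the Euler degree by $1$.
So a component $\Gamma$ of a term of $G$ contributes $e(\Gamma)+a$, where $a$ is the number of its legs of color $y$ or $z$.

If $\Gamma$ has a loop, this contribution is at least $a$.
If $\Gamma$ is a tree, it is not a strut.
In that case $a\le1$ would force two $x$-legs at one vertex, and then $\Gamma=0$.
So for a non-zero tree we have $a\ge2$ and $e(\Gamma)+a=a-1\ge a/2$.

The numbers $a$ add up to $\ell_1+\ell_2$.
Finally, neither $\partial_{\Omega^{-1}}$ nor multiplication by $c$ lowers the Euler degree.
\end{proof}

To count beads, we describe the pairing with a hair expansion directly.

\begin{lemma}\label{lem:sites}
Let $D$ be a marked beaded diagram with $n$ beads.
Let $w$ be a diagram with a circle $y$, whose legs on $y$ are numbered $1,\dotsc,m$ in order, starting from a base point.
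Then
\[
 \langle H(D),w\rangle_y=\sum_fD_f,
\]
where $f$ runs over the surjections $\{1,\dotsc,m\}\to\{1,\dotsc,n\}$.
Here $D_f$ is obtained by deleting the circle and replacing the $i$th bead with the legs in $f^{-1}(i)$, in their given order.
\end{lemma}

\begin{proof}
Open the circle at the base point.
The right-hand side respects the STU relation.
Indeed, exchange two adjacent legs.
The terms in which they go to different beads do not change.
For the terms in which they go to the same bead, IHX turns the difference into the corresponding term for the joined leg.

It is therefore enough to treat $w=\chi_y(w')$, where $w'$ has $m$ legs of color $y$.
Distribute these legs into non-empty ordered lists of lengths $m_1,\dotsc,m_n$.
Each distribution arises from $m!/\prod m_i!$ pairs consisting of a total order and a surjection.
So it has coefficient $1/\prod m_i!$ on the right-hand side.
This is also its coefficient in $\langle H(D),w'\rangle_y$.
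\end{proof}

\begin{proposition}\label{prop:key}
For $i=1,2$, let $D_i$ be a $k_i$-marked beaded diagram with $n(D_i)=n_i$ and $e(D_i)=e_i$.
Then $\beta(H(D_1),H(D_2))$ is a linear combination of hair expansions of $(k_1+k_2)$-marked beaded diagrams $D$, finitely many in each Euler degree, with
\[
 n(D)\le2\min(n_1,n_2),\qquad e(D)\ge e_1+e_2+\frac{n_1+n_2}2.
\]
\end{proposition}

\begin{proof}
Realize $\Bor$ by three ellipses in the coordinate planes.
The plane of $C_x$, together with the point at infinity, is a union of two disks bounded by $C_x$.
One of them meets $C_y$ in two points and misses $C_z$.
The other meets $C_z$ in two points and misses $C_y$.
Suppose that $n_1\le n_2$, and use the first disk.
In the opposite case the same argument applies to the second disk.

Near the disk, $\Bor$ is a long Hopf link whose long strand has been replaced by two antiparallel strands of $C_y$.
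This replacement turns $\chi_u(e^{ux})$ into $e^x$ on one strand and $e^{-x}$ on the other.
By (Z1) and \eqref{eq:Hopf},
\[
 Z(\Bor)=\nu_x\Upsilon_x(W).
\]
Here $W$ is a series of diagrams $w$ on the circles $y$ and $z$, without $x$-legs, into each of which $e^x$ and $e^{-x}$ have been inserted at two points of $y$.
The operator $\nu_x\Upsilon_x$ commutes with the pairings in $y$ and $z$.
Thus
\begin{equation}\label{eq:betaW}
 \beta(H(D_1),H(D_2))=\langle H(D_1)(y)\,H(D_2)(z),W\rangle_{y,z}.
\end{equation}

Apply Lemma~\ref{lem:sites} to both circles, and call the positions of the old beads \emph{sites}.
No $x$-legs go to the sites of $D_2$.
Distributing the legs of $e^{\pm x}$ among the $n_1$ sites of $D_1$ puts a factor $e^{\pm x}$ at each of them.
Write each of these $2n_1$ factors as $1+(e^{\pm x}-1)$ and expand.
The surjectivity condition deletes exactly those terms in which some site receives neither a leg of $w$ nor a factor $e^{\pm x}-1$.

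Each remaining term is $H(D)$ for a beaded diagram $D$ with at most $2n_1$ beads.
The marks of $D_1$ and $D_2$ are untouched.
Also $e(D)=e_1+e_2+\deg w$, so there are finitely many terms in each Euler degree.

Every term of $H(D_i)$ has at least $n_i$ legs.
By Lemma~\ref{lem:loops}, the terms of \eqref{eq:betaW} in any Euler degree below $e_1+e_2+(n_1+n_2)/2$ add up to zero.
We discard them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Since $P(K)$ is strutless, it is $0$-dense by Lemma~\ref{lem:zero}.
Suppose that $e_i\ge sn_i$ in Proposition~\ref{prop:key}.
Then
\begin{equation}\label{eq:gain}
 e(D)\ge\Bigl(s+\frac12\Bigr)(n_1+n_2)\ge\Bigl(s+\frac12\Bigr)n(D).
\end{equation}
Now expand both arguments in \eqref{eq:beta}.
The lower bound for $e(D)$ in Proposition~\ref{prop:key} shows that only finitely many pairs $(D_1,D_2)$ contribute to each Euler degree.
So the theorem follows from \eqref{eq:gain}.
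\end{proof}

Next we check that the knots so obtained are distinct and non-invertible.

\begin{lemma}\label{lem:JSJ}
Let $K_1$ and $K_2$ be non-trivial knots.
\begin{enumerate}[(i)]
\item
$B(K_1,K_2)$ is non-trivial and prime.
\item
The unoriented knot $B(K_1,K_2)$ determines the unordered pair of unoriented knots $K_1,K_2$.
\item
If $K_1$ and $K_2$ are non-invertible and are distinct as unoriented knots, then $B(K_1,K_2)$ is non-invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of $B(K_1,K_2)$ is the union of the exterior $N$ of $\Bor$ and the exteriors $E_i$ of $K_i$.
The gluings exchange meridians and longitudes.
The gluing tori are incompressible and $N$ is hyperbolic.
So $N$ is the JSJ piece adjacent to the boundary (see \cite{Budney}).
For a composite knot that piece is Seifert fibered, and (i) follows.

Consider an orientation-preserving diffeomorphism of $S^3$ carrying one such knot to another.
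After an isotopy it preserves $N$ and carries the $E_i$ to the corresponding pieces.
The longitude of $K_i$ generates the kernel of $H_1(\partial E_i)\to H_1(E_i)$.
The meridian of $K_i$ generates the kernel of $H_1(\partial E_i)\to H_1(N)$, since the linking numbers of $\Bor$ vanish.
Both are therefore preserved up to sign, and the maps on the $E_i$ extend over $S^3$.
This proves (ii).

In (iii), suppose that the diffeomorphism reverses $B(K_1,K_2)$.
It preserves each $E_i$, and so acts on $H_1(\partial E_i)$ by $\pm1$.
The sign is $+$, because $K_i$ is non-invertible.
Its restriction to $N$ then extends to an orientation-preserving diffeomorphism of $S^3$ that reverses $C_x$ and preserves the oriented $C_y$ and $C_z$.
This is impossible, since Milnor's triple linking number of $\Bor$ is $\pm1$ and changes sign when one component is reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
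By Trotter \cite{Trotter} there are non-invertible knots $K_{0,1},K_{0,2},\dotsc$ that are pairwise distinct as unoriented knots.
Put
\[
 K_{h+1,i}:=B(K_{h,2i-1},K_{h,2i}).
\]
Fix $h\ge1$.
By Lemma~\ref{lem:JSJ}, the knots $K_{h,i}$ are prime, non-invertible, and pairwise distinct as unoriented knots.
By Theorem~\ref{thm:main1}, they are $(h/2)$-dense.

The hair expansion preserves connected components.
So $p(K_{h,i})$ is a linear combination of $H(D)$'s with $D$ connected and $n(D)\le2e(D)/h$.
All the terms of such an $H(D)$ are $\epsilon$-thin if $h\ge2/\epsilon$.
The last statement holds because $p$ vanishes on the unknot.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Take $K$ as in Theorem~\ref{thm:thin}.
By hypothesis, $p(K)$ has no terms with an odd number of legs.
So $z(K)=z(K^r)$ by Lemma~\ref{lem:p}.
The knots $M=K\sharp K$ and $M'=K\sharp K^r$ then have the same Kontsevich integral.
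They are distinct as unoriented knots, by the uniqueness of prime factorization.
By \eqref{eq:beta} and Lemma~\ref{lem:JSJ}, the knots $B(M,M)$ and $B(M',M')$ have the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{s:proof2}
Fix $k$ and $C$ as in Definition~\ref{def:unstable}.

\subsection{Vanishing of dense marked diagrams}

\begin{lemma}\label{lem:vanish}
Let $D$ be a connected beaded diagram with at least $k$ marks.
If
\[
 e(D)\ge(2C+1)\,n(D)+C,
\]
then $H(D)=0$.
\end{lemma}

\begin{proof}
Cut $D$ at all its beads.
Let $\Gamma$ be the connected graph whose vertices are the resulting pieces and whose edges are the beads.
A term of $H(D)$ is specified by a monomial in the edges of $\Gamma$, which records the number of legs at each bead.

By IHX, the signed sum of the ways of adding one leg at an end of a given piece is zero.
Hence the diagram depends only on the image of the monomial in the symmetric algebra of $H^1(\Gamma;\Q)$.
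So we may suppose that there are no legs on a fixed spanning tree of $\Gamma$.

Let $n'\le n(D)$ be the number of the remaining edges.
Cutting $D$ only at these gives a connected marked diagram with $2n'$ labeled legs and $e(D)+1-n'$ loops.
By assumption, $e(D)+1-n'\ge C(2n'+1)$.
So this diagram vanishes, and therefore so does $H(D)$.
\end{proof}

\subsection{Construction of the knots}
Choose a non-invertible prime knot $T$ such that neither $T$ nor $T^r$ is a summand of $J$ or $J'$.
Put $J_+=J\sharp T$ and $J_-=J'\sharp T$.
These knots are non-trivial and are distinct as unoriented knots.

Extend $P$ linearly and $B$ bilinearly to formal linear combinations of knots, and put
\[
 \delta_0:=J_+-J_-,\qquad\delta_{h+1}:=B(\delta_h,\delta_h).
\]

\begin{lemma}\label{lem:delta}
For $h\ge1$, $P(\delta_h)$ is a linear combination of hair expansions of $2^h$-marked beaded diagrams $D$ with $e(D)\ge\frac{h-1}2n(D)$.
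\end{lemma}

\begin{proof}
Put $r=q(J)-q(J')$.
Then
\[
 P(\delta_0)=P(T)\cdot\partial_{\Omega^{-1}}\bigl(e^{q(J')}(e^r-1)\bigr).
\]
Every term of this expression contains a homogeneous part of $r$.
Substitute it for both arguments in \eqref{eq:betaG}.
All the legs of these two parts of $r$ are then glued, in all possible ways.
So $P(\delta_1)$ is a sum of $2$-marked diagrams.

The remaining legs belong to $G$ or to $c$, neither of which has struts.
Thus they are attached to vertices outside the marks, and Lemma~\ref{lem:zero} proves the case $h=1$.
The induction step follows from Proposition~\ref{prop:key} and \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Choose $h$ with $h-1\ge4(2C+1)$.
Let $D$ be one of the diagrams in Lemma~\ref{lem:delta}.
Then $e(D)\ge2(2C+1)n(D)$.
Each mark has a trivalent vertex, so also $e(D)\ge2^{h-1}\ge2C$.
The average of these two inequalities is the hypothesis of Lemma~\ref{lem:vanish}.
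Hence the connected part of $P(\delta_h)$ is zero.

Expand $\delta_h$ as a signed sum of iterated satellites.
The terms are indexed by the ways of placing $J_+$ or $J_-$ at the $2^h$ leaves of a binary tree.
Let $M$ be the connected sum of the terms with sign $+$, and $M'$ that of the terms with sign $-$.
By Lemma~\ref{lem:p}, $p(M)-p(M')$ is the connected part of $P(\delta_h)$.
Therefore $z(M)=z(M')$.

All the terms are prime by Lemma~\ref{lem:JSJ}(i).
By repeated use of Lemma~\ref{lem:JSJ}(ii), the term with $J_+$ at every leaf is distinct, as an unoriented knot, from every other term.
It is a summand of $M$, while neither it nor its reverse is a summand of $M'$.
So $M$ and $M'$ are distinct as unoriented knots.
By \eqref{eq:beta} and Lemma~\ref{lem:JSJ}, $B(M,M)$ and $B(M',M')$ are the required prime knots.

Thus completeness of the Kontsevich integral implies completeness of $q$ modulo $\calR$.
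The converse is immediate.
\end{proof}

\end{document}
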